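\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\Po}{\mathsf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\tg}{\tilde\gamma}

\title{Exact minimax rates for Laplace deconvolution\\ with a noisy kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Laplace deconvolution in the Laguerre sequence model, when the signal and the kernel are observed with noise levels $\ep$ and $\de$. Vareschi found the minimax rate up to logarithms, for Laguerre--Sobolev smoothness $s>1/2$ and one class of kernels. We find it up to constants, for every $s>0$, every degree of ill-posedness and every ratio of the noise levels. This is done on a scale of kernel classes that joins the two classes he introduced. On the smaller one the rate in $\de$ has an elbow at $s=1/2$, with a logarithm exactly at the elbow. On the larger one there is no elbow, and a bound on the $L^2$ norm of the kernel improves the rate by a logarithmic factor. A single block thresholding procedure, which knows neither the smoothness nor the kernel class, is exactly rate optimal on the whole scale except at one endpoint. There we determine the price of adaptation.
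\end{abstract}

\section{Introduction}

In fluorescence spectroscopy and in perfusion imaging, a function of interest $f$ is seen only through its causal convolution with a kernel $g$,
\begin{equation}\label{volterra}
q(t)=\int_0^t g(t-u)f(u)\,du,\qquad t\ge0 .
\end{equation}
The function $q$ is measured with noise. So is $g$, which usually comes from a separate experiment. We ask how much each of the two errors costs when $f$ is estimated in $L^2(\R_+)$.

For a known kernel, Dey, Martin and Ruymgaart \cite{DMR} regularized the inverse Laplace transform, and Abramovich, Pensky and Rozenholc \cite{APR} reduced the problem to the estimation of derivatives of $q$. Comte, Cuenod, Pensky and Rozenholc \cite{CCPR} expanded \eqref{volterra} on Laguerre functions. This gives a triangular Toeplitz system, and an estimator within a logarithm of the oracle risk. For a functional version of the known-kernel problem, Benhaddou, Pensky and Rajapakshage \cite{BPR} gave a lower bound without logarithms and an upper bound with logarithms.

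Inverse problems with a noisy operator were studied in \cite{EK,HR,DHPV}. Comte and Mabon \cite{CM} proved an oracle inequality for density deconvolution on $\R_+$ with an estimated Laguerre matrix. The closest work to ours is that of Vareschi \cite{V}, whose model we adopt. He considered targets of smoothness $s>1/2$ and two classes of kernels, recalled in Section~\ref{sec:dip}. On the class $\G_\nu$ his main result places the minimax risk between constant multiples of
\begin{equation}\label{old}
\frac{\ep^{\frac s{s+\nu}}}{|\log\ep|}\vee\frac{\de^{\frac s{s+\nu}}}{|\log\de|}
\qquad\text{and}\qquad
\big(\ep\sqrt{|\log\ep|}\vee\de|\log\de|\big)^{\frac s{s+\nu}} .
\end{equation}
On the larger class $\K_\mu$ he obtained the upper bound $(\ep\sqrt{|\log\ep|}\vee\de|\log\de|)^{2s/(2s+2\mu+1)}$ and did not study its optimality. We know of no later improvement of these bounds.

In this paper we close the gap in \eqref{old} and remove the condition $s>1/2$. The minimax risk on $\G_\nu$ is of order
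\begin{equation}\label{new}
\ep^{\frac s{s+\nu}}+
\begin{cases}
\de^{\frac s{s+\nu}}&\text{if }s>1/2,\\[2pt]
\big(\de\sqrt{|\log\de|}\big)^{\frac s{s+\nu}}&\text{if }s=1/2,\\[2pt]
\de^{\frac s{\nu+1/2}}&\text{if }0<s<1/2.
\end{cases}
\end{equation}
Thus, for rough targets, noise in the kernel is polynomially more harmful than noise in the signal. On $\K_\mu$ the minimax risk is of order $(\ep\vee\de)^{2s/(2s+2\mu+1)}$ for all $s>0$. This last rate is not attained at any fixed kernel: once $\|g\|$ is bounded, the effective noise level is divided by the square root of its logarithm. These statements are the endpoint cases of Theorem~\ref{th:minimax}. Section~\ref{sec:adapt} treats adaptation and Section~\ref{sec:proofs} contains the proofs. The results concern rates in the sequence model. We do not compute asymptotic constants or revisit the discretization error analysed in \cite{CCPR}.

\section{Discretization of Laplace deconvolution}

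\subsection{Laguerre functions and power series}

The functions $\varphi_k(t)=e^{-t/2}\sum_{j\le k}\binom kj(-t)^j/j!$, $k\ge0$, form an orthonormal basis of $L^2(\R_+)$. We identify $u=\sum u_k\varphi_k$ with the series $u(z)=\sum u_kz^k$. Then $L^2(\R_+)$ becomes the set of functions with real coefficients in the Hardy space $H^2$ of the unit disc, and its norm is denoted by $\|\cdot\|$. Since $\varphi_j*\varphi_k=\varphi_{j+k}-\varphi_{j+k+1}$ (see \cite{CCPR}), equation \eqref{volterra} reads
\[
q(z)=G(z)f(z),\qquad G(z)=(1-z)g(z).
\]
We call $G$ the \emph{symbol} of the kernel; it is written $\dot g$ in \cite{V}. We assume $g_0\ne0$ and put $\gamma=1/G$. Products and quotients are those of formal power series.

\subsection{Error in the operator}

We observe the coefficients of
\begin{equation}\label{model}
Y=Gf+\ep\xi,\qquad X=G+\de b,
\end{equation}
where all the coefficients of $\xi$ and $b$ are independent standard Gaussian variables. The levels $\ep,\de\ge0$ are known. For a regression with $n$ points on $[0,T_n]$ and noise variance $\sigma^2$, one takes $\ep=\sigma\sqrt{T_n/n}$. Irregular designs are discussed in Remark~\ref{rem:design}. Throughout,
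\[
\eta=\ep\vee\de>0,\qquad \Lambda=\log(1/\eta),
\]
and $\eta$ is small enough. Unless stated otherwise, the constants in $\lesssim$ and $\asymp$ depend only on the parameters of the classes defined below.

\section{Classes of targets and kernels}

\subsection{Laguerre--Sobolev balls}

For $s,M>0$, let $\W^s(M)$ be the set of $f$ with $\|f\|_{\W^s}^2=\sum_{k}(k+1)^{2s}f_k^2\le M^2$. For dyadic $n=1,2,4,\dots$, let $\Pi_n$ keep the coefficients of index $\lfloor n/2\rfloor\le k<n$. Put $\Sigma_m=\sum_{k=1}^mk^{-2s}$. Every $f\in\W^s(M)$ satisfies
\begin{equation}\label{sob}
\|\Pi_nf\|\le M(2/n)^s,\qquad \sum_{k<m}|f_k|\le M\sqrt{\Sigma_m}.
\end{equation}

\subsection{Triangular Toeplitz matrices}

Let $T_n(u)$ be the $n\times n$ lower triangular Toeplitz matrix with first column $(u_0,\dots,u_{n-1})$. Thus $T_n(uv)=T_n(u)T_n(v)$, and $T_n(\gamma)$ is the inverse of the Galerkin matrix $T_n(G)$. We write
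\[
\|u\|_n^2=\sum_{k<n}u_k^2,\qquad |u|_n=\|T_n(u)\|_{\rm op},\qquad \|u\|_\infty=\sup_{|z|<1}|u(z)|,\qquad u_{[x]}(z)=u(e^{-x}z).
\]
The following elementary bounds are used constantly:
\begin{gather}
\|uv\|_n\le|u|_n\|v\|_n,\qquad \|u\|_n\le|u|_n\le\sum_{k<n}|u_k|\le\sqrt n\|u\|_n,\qquad |u|_n\le\|u\|_\infty,\label{T1}\\
\|T_n(u)\|_{\rm HS}\le\sqrt n\|u\|_n\le\|T_{2n}(u)\|_{\rm HS},\qquad
\|u\|_n\le e\|u_{[1/n]}\|,\qquad |u|_n\le e\|u_{[1/n]}\|_\infty.\label{T2}
\end{gather}
The last one follows by conjugating $T_n(u)$ with ${\rm diag}(e^{-k/n})$. Also $|(1+u)^{-1}|_n\le(1-|u|_n)^{-1}$ when $|u|_n<1$.

\subsection{Degrees of ill-posedness}\label{sec:dip}

\begin{assumption}\label{ass}
For some $Q\in(0,\infty)$ and $R\in(0,\infty]$, the kernel $g\in L^2(\R_+)$ satisfies $\|g\|\le R$ and
\[
\|T_n(G)^{-1}\|_{\rm op}\le Qn^\mu,\qquad \|T_n(G)^{-1}\|_{\rm HS}\le Qn^\nu\qquad\text{for all }n\ge1 .
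\]
The set of such kernels is denoted by $\K_{\mu,\nu}(Q,R)$.
\end{assumption}

We take
\[
\tfrac12<\mu\le\nu\le\mu+\tfrac12,\qquad d=2(\nu-\mu)\in[0,1].
\]
This is the whole range. Indeed $\|\cdot\|_{\rm op}\le\|\cdot\|_{\rm HS}\le\sqrt n\|\cdot\|_{\rm op}$, and no square integrable kernel has $\mu\le1/2$ (Lemma~\ref{lem:growth}). One may think of $n^d$ as the number of badly conditioned directions of $T_n(G)$.

The two classes of \cite{V} sit at the ends of this scale. The class $\K_\mu(Q)$ is defined by $|\gamma|_{\ell+1}\le Q(\ell\vee1)^\mu$ for all $\ell\ge0$. It lies between $\K_{\mu,\mu+1/2}(2^{-\mu}Q,\infty)$ and $\K_{\mu,\mu+1/2}(Q,\infty)$, so it corresponds to $d=1$. The class $\G_\nu(Q_1,Q_2)$ is defined by
\[
\|\gamma\|_{\ell+1}^2\le Q_2(\ell\vee1)^{2\nu-1},\qquad \|T_{\ell+1}(\gamma)\|_{\rm HS}^2\ge Q_1(\ell\vee1)^{2\nu}\qquad(\ell\ge0).
\]
It is contained in $\K_{\nu,\nu}(\sqrt{Q_2},\infty)$, where $d=0$. Its typical element is a multiple of $t^{\nu-1}e^{-t/2}$, whose symbol is a multiple of $(1-z)^\nu$.

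\subsection{Algorithm and minimax rates}

Define the rate
\begin{equation}\label{rate}
r=\begin{cases}
\eta^{\frac s{s+\nu}}&\text{if }d<1,\ s>1/2,\\[2pt]
(\ep+\de\sqrt\Lambda)^{\frac s{s+\nu}}&\text{if }d<1,\ s=1/2,\\[2pt]
\ep^{\frac s{s+\nu}}+\de^{\frac s{\mu+1/2+ds}}&\text{if }d<1,\ s<1/2,\\[2pt]
\eta^{\frac s{s+\nu}}&\text{if }d=1,\ R=\infty,\\[2pt]
(\eta/\sqrt\Lambda)^{\frac s{s+\nu}}&\text{if }d=1,\ R<\infty.
\end{cases}
\end{equation}

\noindent\textbf{Algorithm A.} Take a level $L\asymp r^{-1/s}$, specified in Section~\ref{sec:prelim}. For each dyadic $n\le L$, project $\Pi_n(Y/X)$ on the centred ball of radius $M(2/n)^s$. Let $\tilde f^{A}$ be the sum of these projections.

\begin{theorem}\label{th:minimax}
Let $s,M>0$ and $\K=\K_{\mu,\nu}(Q,R)$. Then
\[
\sup_{f\in\W^s(M),\,g\in\K}\big(\E\|\tilde f^A-f\|^2\big)^{1/2}\lesssim r .
\]
If $QR$ exceeds a constant depending only on $\mu,\nu$, in particular if $R=\infty$, then
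\[
\inf_{\tilde f}\ \sup_{f\in\W^s(M),\,g\in\K}\E\|\tilde f-f\|\gtrsim r,
\]
the infimum being over all estimators based on \eqref{model}. For $d=0$ the lower bound also holds with $\K=\G_\nu(Q_1,Q_2)$, provided that $Q_2\ge c_\nu Q_1$ for a constant $c_\nu$ depending only on $\nu$.
\end{theorem}

Some condition on $QR$ is needed, since the class is empty when $QR<1$. The condition on $Q_1,Q_2$ has the same form as in \cite{V}. The inclusions of Section~\ref{sec:dip} give the following.

\begin{corollary}\label{cor}
Let $s,M>0$ and $\mu,\nu>1/2$. Over $\W^s(M)\times\G_\nu(Q_1,Q_2)$ with $Q_2\ge c_\nu Q_1$, the minimax risk is of order \eqref{new}. Over $\W^s(M)\times\K_\mu(Q)$ it is of order $\eta^{2s/(2s+2\mu+1)}$. If one adds the constraint $\|g\|\le R<\infty$, with $QR$ large enough, the latter becomes $(\eta/\sqrt\Lambda)^{2s/(2s+2\mu+1)}$.
\end{corollary}

Both effects can be read on the unit circle, where \eqref{model} is a multiplication by a function that may vanish (compare \cite{Pen}). The kernel noise enters multiplied by $f$. For $s\le1/2$ the function $f(z)$ can be unbounded, and it can be large exactly where $G$ is small; this creates the elbow. On the other hand, $\log|G|$ is harmonic. If $\|g\|$ is bounded, $|G|$ can therefore be as small as $n^{-\mu}$ only on a set of measure $O(1/\log n)$; this gives the gain in the last line of \eqref{rate}.

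\section{Adaptation to the smoothness and to the kernel}\label{sec:adapt}

We now build an estimator that uses none of $s,M,\mu,\nu,Q,R$. It combines block thresholding \cite{CT,DHPV} with a preliminary check of the noisy operator, as in \cite{EK,HR,V}. To decouple the thresholds from the noise, we duplicate $X$ by the classical device of adding and subtracting an independent noise \cite{Nem}.

\medskip\noindent\textbf{Algorithm B.} Put $\tau=\sqrt{8\Lambda}$. Fix $\omega=\omega(\eta)\in[1,\tau^2]$ tending to infinity as $\eta\to0$, as slowly as one likes. Draw an independent copy $b'$ of $b$ and set
\[
X^\pm=X\pm\de b',\qquad \tg=1/X^-,\qquad F=Y/X^+ .
\]
A dyadic level $n\le\eta^{-2}$ is called \emph{stable} if
\[
|X^+/X^--1|_n\le\tfrac12\qquad\text{and}\qquad(\ep+\de\sqrt n)|\tg|_n\le\tfrac1{12}.
\]
It is called \emph{safe} if $\tau\de\sqrt n|\tg|_n\le\frac1{12}$. For a series $u$, let $B_n(u)=|u|_n\wedge\omega$ if $n$ is safe and $B_n(u)=\tau^2$ otherwise, and define
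\[
S_n(u)=\sqrt n\big(\ep\|\tg\|_n+\de\|\tg u\|_n\big)+\tau|\tg|_n\big(\ep+\de B_n(u)\big).
\]
The estimator is
\[
\tilde f^B=\sum_{n\text{ stable}}\Pi_nF\ \one\{\|\Pi_nF\|>12\,S_n(F)\}.
\]
Averaging over $b'$ gives a non-randomized estimator whose risk is no larger.

\begin{theorem}\label{th:adapt}
Let $\omega_s=\omega$ if $s=1/2$ and $\omega_s=1$ otherwise. For all $s,M>0$ and every class $\K=\K_{\mu,\nu}(Q,R)$,
\[
\sup_{f\in\W^s(M),\,g\in\K}\big(\E\|\tilde f^B-f\|^2\big)^{1/2}\lesssim r^*:=r+\big((\ep+\omega_s\de)\sqrt\Lambda\big)^{\frac s{s+\mu}} .
\]
In particular $r^*\asymp r$ whenever $d>0$.
\end{theorem}

So adaptation is free on $\K_\mu(Q)$, with or without a bound on $\|g\|$. On $\G_\nu$ with $s>1/2$, the factor $\de|\log\de|$ in \eqref{old} is reduced to $\de\sqrt{|\log\de|}$. For $s<1/2$ the rate in $\de$ is attained with no loss. The next theorem shows that the remaining losses cannot be avoided. They are of the kind found by Lepski \cite{Lep} for pointwise estimation.

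\begin{theorem}\label{th:price}
Let $d=0$, and let $\K$ be a class for which the lower bound of Theorem~\ref{th:minimax} is stated. Consider noise levels with $\eta\to0$. Let $\tilde f$ be an estimator such that, for some $\alpha>s/(s+\nu)$, one has $\E\|\tilde f-f\|=O(\eta^\alpha)$ at each fixed polynomial $f(z)$ and each fixed $g\in\K$. Let $\mathcal R$ be its maximal risk over $\W^s(M)\times\K$. Then, with a constant that also depends on $\alpha$,
\[
\mathcal R\gtrsim r+(\eta\sqrt\Lambda)^{\frac s{s+\nu}}\quad\text{for $\eta$ small enough.}
\]
If $s=1/2$, then moreover $(\de\sqrt\Lambda)^{s/(s+\nu)}=o(\mathcal R)$.
\end{theorem}

The hypothesis holds for any estimator that is minimax up to logarithms on all the balls of one smoothness $s'>s\vee\frac12$. For $s\ne1/2$ the lower bound is of order $r^*$. For $s=1/2$, Theorems~\ref{th:adapt} and~\ref{th:price} say that the price of adaptation in $\de$ can be made to grow arbitrarily slowly, but cannot be bounded.

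\begin{remark}\label{rem:design}
The upper bounds only use that $\xi$ is centred Gaussian and independent of $b$, with covariance at most the identity up to the maximal level. After a rescaling of $\ep$, this is the design assumption of \cite{V}. In Algorithm B the maximal level $\eta^{-2}$ may be lowered to any level above the $L$ of Section~\ref{sec:proofB}. When $s>1/2$, the one used in \cite{V} for $\G_\nu$ qualifies.
\end{remark}

\section{Proofs}\label{sec:proofs}

Integrals on the unit circle are taken for the normalized arc length, and $\Po u$ is the Poisson integral of $u$. Sums over levels $n$ are dyadic.

\subsection{Preliminary lemmas}\label{sec:prelim}

Let $A_n=n^\nu/\sqrt{\log2n}$ if $d=1$ and $R<\infty$, and $A_n=n^\nu$ otherwise. Put
\[
m_n=\lceil n^{1-d}\rceil,\qquad D_n=A_n\sqrt{\Sigma_{m_n}},\qquad \Psi_n=n^s(\ep A_n+\de D_n),\qquad\beta=\mu+\tfrac12+\tfrac{ds}2>1 .
\]
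Since $\Sigma_m\ge m^{1-2s}$, we have $n^sD_n\gtrsim n^{\mu+1/2+ds}A_n/n^\nu$. Hence
\begin{equation}\label{beta}
\ep n^\mu+\de n^\beta\lesssim\Psi_n .
\end{equation}
Fix a small $c_*\in(0,1]$. Each time $c_*$ is required to be small, it is compared with constants that do not depend on it. In Sections~\ref{sec:proofA} and~\ref{sec:lower}, $L$ is the largest integer with $\Psi_L\le c_*$. The sum $\Sigma_m$ is of order $1$, $\log2m$ or $m^{1-2s}$ according as $s>1/2$, $s=1/2$ or $s<1/2$. It follows that
\begin{equation}\label{L}
\log L\asymp\Lambda,\qquad \ep A_L+\de D_L\asymp L^{-s}\asymp r .
\end{equation}

\begin{lemma}\label{lem:growth}
If $\mu\ge0$ and $|\gamma|_n\le Qn^\mu$ for all $n$, then $\gamma$ is analytic in the disc and $|\gamma(z)|\lesssim(1-|z|)^{-\mu}$. For $g\in L^2(\R_+)$ this forces $\mu>1/2$.
\end{lemma}

\begin{proof}
The coefficients of $\gamma$ grow polynomially, so it is analytic. The quadratic form of $T_n(\gamma)$ at the vector $(e^{-ik\theta})_{k<n}$ equals $\sigma_n=\sum_{k<n}(n-k)\gamma_ke^{ik\theta}$. So $|\sigma_n|\le Qn^{\mu+1}$, and the bound follows from
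\[
\gamma(xe^{i\theta})=(1-x)^2\sum_{j\ge1}\sigma_jx^{j-1},\qquad 0\le x<1 .
\]
If $g\in H^2$, then $G(x)=(1-x)g(x)=o(\sqrt{1-x})$ as $x\uparrow1$. Since $G\gamma=1$, we need $\mu>1/2$.
\end{proof}

We shall twice use the following consequence of convexity: for $K\ge2$,
\begin{equation}\label{convex}
e^{2u}\le1+K^2u/\log K\qquad\text{if }0\le u\le\log K .
\end{equation}

\begin{lemma}\label{lem:var}
For $g\in\K_{\mu,\nu}(Q,R)$ and $f\in\W^s(M)$, we have $\sqrt n\|\gamma\|_n\lesssim A_n$ and $\sqrt n\|\gamma f\|_n\lesssim D_n$.
\end{lemma}

\begin{proof}
By \eqref{T2}, $\sqrt n\|\gamma\|_n\lesssim n^\nu$. Split $f$ at the index $m=m_n$. By \eqref{sob} and \eqref{T1},
\[
\sqrt n\|\gamma f\|_n\le\sqrt n\|\gamma\|_nM\sqrt{\Sigma_m}+\sqrt n|\gamma|_nMm^{-s}\lesssim n^\nu\big(\sqrt{\Sigma_m}+m^{1/2-s}\big)\lesssim n^\nu\sqrt{\Sigma_m},
\]
because $n^{\mu+1/2}\le n^\nu\sqrt m$. This proves the lemma, except when $d=1$ and $R<\infty$.

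In that case it suffices to show that $\|\gamma f\|_n^2\lesssim n^{2\mu}/\log2n$, since a constant $f$ then gives the first bound. On the circle let
\[
u=\log^+|\gamma_{[1/n]}|=\log|\gamma_{[1/n]}|+\log^+|G_{[1/n]}| .
\]
The function $\log|\gamma|$ is harmonic in the disc, $\|G\|\le2R$, and the Poisson kernel is at most $2/(1-|z|)$. Jensen's inequality and Lemma~\ref{lem:growth} give, uniformly in $n$,
\[
\Po u(z)\le\log|\gamma_{[1/n]}(z)|+\tfrac12\log\Big(1+\frac{8R^2}{1-|z|}\Big)\lesssim\log\frac e{1-|z|} .
\]
Let $p$ be a polynomial of degree less than $k$, and $p^*=p_{[-1/k]}$. By subharmonicity, $|p(\zeta)|^2\le\Po[|p^*|^2](e^{-1/k}\zeta)$ on the circle. By Fubini's theorem,
\[
\int u|p|^2\le\int\Po u(e^{-1/k}\zeta)\,|p^*(\zeta)|^2\lesssim\log(2k)\|p\|^2 .
\]
Apply this to the dyadic blocks of $f_{[1/n]}$. Minkowski's inequality and \eqref{sob} yield
\[
\Big(\int u|f_{[1/n]}|^2\Big)^{1/2}\lesssim\sum_{k\text{ dyadic}}k^{-s}\sqrt{\log2k}\lesssim1 .
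\]
Finally use \eqref{T2} and \eqref{convex} with $K=Cn^\mu$, which Lemma~\ref{lem:growth} allows:
\[
\|\gamma f\|_n^2\le e^2\int e^{2u}|f_{[1/n]}|^2\lesssim1+n^{2\mu}/\log2n.\qedhere
\]
\end{proof}

Put $V_n=\sqrt n(\ep\|\gamma\|_n+\de\|\gamma f\|_n)$. Since $V_n/\sqrt n$ is nondecreasing, Lemma~\ref{lem:var} shows that whenever $\Psi_L\le1$,
\begin{equation}\label{V}
V_n\lesssim(n/L)^{1/2}L^{-s}\qquad(n\le L).
\end{equation}

We recall the Salem--Zygmund bound \cite[Ch.~6]{Kah}. If $p$ is a polynomial of degree less than $n$ whose coefficients are independent centred Gaussian variables of variance at most $1$, then
\begin{equation}\label{SZ}
(\E\|p\|_\infty^j)^{1/j}\le C_j\sqrt{n\log2n}\qquad(j\ge1).
\end{equation}

\begin{lemma}\label{lem:op}
Let $g\in\K_{\mu,\nu}(Q,R)$, $\Psi_L\le1$ and $n\le L$. For every $j\ge1$, with a constant that also depends on $j$,
\[
\PP(|\de\gamma b|_n>1/8)\lesssim(n/L)^j .
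\]
\end{lemma}

\begin{proof}
We claim that $(\E|\gamma b|_n^j)^{1/j}\lesssim n^\beta$. If $d=0$, use $|\gamma b|_n\le\sum_{k<n}|(\gamma b)_k|$. Each $(\gamma b)_k$ is Gaussian with standard deviation at most $\|\gamma\|_n\lesssim n^{\nu-1/2}$, and $\beta=\nu+1/2$. If $d>0$, use $|\gamma b|_n\le Qn^\mu\|\sum_{k<n}b_kz^k\|_\infty$ and \eqref{SZ}. By \eqref{beta}, $\de n^\beta\lesssim(n/L)^\beta\le n/L$. Markov's inequality concludes.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{th:minimax}}\label{sec:proofA}

We have $Y/X-f=(1+\de\gamma b)^{-1}\gamma(\ep\xi-\de fb)$. By \eqref{sob}, $\Pi_nf$ lies in the ball on which we project. So the projection does not increase the error, and makes it $O(n^{-s})$ in all cases. For $n\le L$ it follows that
\[
\|\Pi_n(\tilde f^A-f)\|^2\lesssim\|\gamma(\ep\xi-\de fb)\|_n^2+n^{-2s}\one\{|\de\gamma b|_n>1/8\}.
\]
The first term has expectation at most $V_n^2$. Using \eqref{V} and Lemma~\ref{lem:op} with $j=2s+1$,
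\[
\E\|\tilde f^A-f\|^2\lesssim\sum_{n\le L}\frac nL\,L^{-2s}+\sum_{n>L}n^{-2s}\lesssim L^{-2s}\asymp r^2. \tag*{$\square$}
\]

\subsection{Proof of Theorem \ref{th:adapt}}\label{sec:proofB}

Here $L$ is the largest integer such that
\begin{equation}\label{LB}
\Psi_L+\tau L^{s+\mu}(\ep+\omega_s\de)\le c_* .
\end{equation}
Then $L^{-s}\asymp r^*$, $\log L\asymp\Lambda$, $L\le\eta^{-2}$ and $L^s\le\eta^{-1}$. Write $X^\pm=G+\sqrt2\de b^\pm$, where $b^\pm=(b\pm b')/\sqrt2$. The noises $b^+,b^-,\xi$ are independent and standard.

\medskip\noindent$\bullet$ \textbf{The error on a stable level.} We have $F-f=(X^-/X^+)\,\tg\,(\ep\xi-\sqrt2\de fb^+)$, and $|X^-/X^+|_n\le2$ if $n$ is stable. Condition on $X^-$. The quantity $\|\tg(\ep\xi-\sqrt2\de fb^+)\|_n$ has mean at most $\sqrt n(\ep\|\tg\|_n+\sqrt2\de\|\tg f\|_n)$. As a function of standard Gaussian variables, it is Lipschitz with constant $|\tg|_n(\ep+\sqrt2\de|f|_n)$. By Gaussian concentration there is a variable $Z_n\ge0$, with $\PP(Z_n>x)\le e^{-x^2/2}$, such that on a stable level
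\[
\|F-f\|_n\le3\sqrt n(\ep\|\tg\|_n+\de\|\tg f\|_n)+3Z_n|\tg|_n(\ep+\de|f|_n)\le3S_n(f)+3\Delta_n,
\]
where
\[
\Delta_n=|\tg|_n\big[\ep(Z_n-\tau)_++\de\big(Z_n|f|_n-\tau B_n(f)\big)_+\big].
\]
By \eqref{T1} and the definitions of stable and safe levels, $|S_n(F)-S_n(f)|\le\frac16\|F-f\|_n$. Therefore
\[
\|F-f\|_n\le6S_n(F)+6\Delta_n,\qquad S_n(F)\le\tfrac32S_n(f)+\tfrac12\Delta_n .
\]
If the block is kept, then $12S_n(F)<\|\Pi_nf\|+\|F-f\|_n$, so $6S_n(F)<\|\Pi_nf\|+6\Delta_n$. Its error is then at most $\min(\|\Pi_nf\|,6S_n(F))+12\Delta_n$. If it is discarded, its error is $\|\Pi_nf\|\le18S_n(F)+6\Delta_n$. In both cases
\begin{equation}\label{block}
\|\Pi_n(\tilde f^B-f)\|\lesssim\min\big(n^{-s},S_n(f)\big)+\Delta_n .
\end{equation}
On a level that is not stable the error is $\|\Pi_nf\|\lesssim n^{-s}$.

\medskip\noindent$\bullet$ \textbf{The term $\Delta_n$.} Let $n$ be stable. Put $w_n=\de|\tg|_n|f|_n$ if $B_n(f)<|f|_n$, and $w_n=0$ otherwise. Since $\ep|\tg|_n\le1$ and $\de|\tg|_n|f|_n\le M$,
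\begin{equation}\label{Delta}
\Delta_n\lesssim(Z_n-\tau)_++Z_nw_n .
\end{equation}
We claim that $w_n\lesssim n^{-s}$. Recall that $|f|_n\le M\sqrt{\Sigma_n}$.
\begin{itemize}
\item[--] If $s>1/2$, then $|f|_n\le\omega\le\tau^2$ for small $\eta$, so $w_n=0$.
\item[--] If $s=1/2$, then $|f|_n\lesssim\tau$ because $n\le\eta^{-2}$. On an unsafe level $w_n=0$ for small $\eta$. On a safe one $w_n\le|f|_n/(\tau\sqrt n)\lesssim n^{-1/2}$.
\item[--] If $s<1/2$, stability gives $w_n\le|f|_n/\sqrt n\lesssim n^{-s}$.
\end{itemize}

\noindent$\bullet$ \textbf{The levels $n\le L$.} Let $\Omega_n$ be the event that $|\de\gamma b^+|_n$ and $|\de\gamma b^-|_n$ are both at most $1/8$. On $\Omega_n$ the series $a^\pm=\sqrt2\de\gamma b^\pm$ satisfy $|a^\pm|_n\le1/5$. Since
\[
\tg=\frac\gamma{1+a^-},\qquad \frac{X^+}{X^-}-1=\frac{a^+-a^-}{1+a^-},
\]
we get $|X^+/X^--1|_n\le1/2$ and $|\tg|_n\le\frac54Qn^\mu$. By \eqref{beta} and \eqref{LB}, the level $n$ is stable if $c_*$ is small. Moreover
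\[
S_n(f)\lesssim V_n+\tau n^\mu\big(\ep+\de B_n(f)\big),\qquad w_n\lesssim\de n^\mu\sqrt{\Sigma_L} .
\]
If $s\ge1/2$, then \eqref{LB} shows that $n$ is safe, so $B_n(f)\lesssim\omega_s$. Also $\sqrt{\Sigma_L}\lesssim\tau$. If $s<1/2$, then $\tau B_n(f)\le\tau^3\lesssim L^{1/2-s}$ and $\sqrt{\Sigma_L}\lesssim L^{1/2-s}$, while $\de L^{\mu+1/2}\lesssim1$ by \eqref{beta}. In both cases, \eqref{V}, \eqref{LB} and $\mu>1/2$ give
\begin{equation}\label{good}
S_n(f)+w_n\lesssim(n/L)^{1/2}L^{-s}\qquad\text{on }\Omega_n .
\end{equation}

\noindent$\bullet$ \textbf{Conclusion.} By \eqref{block} and \eqref{Delta}, the error on any level $n\le\eta^{-2}$ is at most a constant times $(Z_n-\tau)_++(1+Z_n)n^{-s}$. For $n\le L$, on $\Omega_n$, the factor $n^{-s}$ can be replaced by the right side of \eqref{good}. There are $O(\Lambda)$ levels, and $\E(Z_n-\tau)_+^2\le2e^{-\tau^2/2}=2\eta^4$. By the Cauchy--Schwarz inequality,
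\[
\E\|\tilde f^B-f\|^2\lesssim\Lambda\eta^4+\sum_{n>L}n^{-2s}+\sum_{n\le L}\Big(\frac nL\,L^{-2s}+n^{-2s}\,\PP(\Omega_n^c)^{1/2}\Big).
\]
Lemma~\ref{lem:op} with $j=4s+2$ bounds this by a constant times $L^{-2s}$. Finally $r\gtrsim(\eta/\sqrt\Lambda)^{s/(s+\nu)}$ in all cases, so $r^*\asymp r$ when $\mu<\nu$. \hfill$\square$

\subsection{Proof of the lower bound in Theorem \ref{th:minimax}}\label{sec:lower}

Let $\K$ be one of the classes in the lower bound. We first construct least favourable kernels.

\begin{lemma}\label{lem:kernel}
For all large $L$ there are a symbol $G^0$, a bounded analytic function $\Gamma$ with real coefficients, and an arc $I$ of length $1/m_L$ centred at $1$ or $-1$, with the following properties, where $\Gamma_2=\Gamma_{[2/L]}$.
\begin{itemize}
\item[(a)] If $h$ is analytic with real coefficients and $\|h\|_\infty\le1/2$, then $G^0(1+h)$ is the symbol of a kernel in $\K$.
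\item[(b)] $\|G^0\Gamma_2\|_\infty\lesssim1$, $\ \|\Gamma\|_\infty\lesssim L^\mu$ and $L\|\Gamma\|^2\lesssim A_L^2$.
\item[(c)] $L\int_I|\Gamma_2|^2\gtrsim A_L^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The symbol $G^0$ will contain a factor $\kappa>0$. Write $\gamma^0=1/G^0$ and $g^0=G^0/(1-z)$. Multiplying $G^0$ by $1+h$ changes $|\gamma^0|_n$, $\|\gamma^0\|_n$ and $\|T_n(\gamma^0)\|_{\rm HS}$ by factors in $[2/3,2]$, and $\|g^0\|$ by a factor at most $3/2$. So (a) holds for $\K_{\mu,\nu}(Q,R)$, with $\kappa=C/Q$ and $QR$ large, as soon as $g^0\in H^2$ and
\begin{equation}\label{goal}
|\gamma^0|_n\lesssim n^\mu/\kappa,\qquad\|\gamma^0\|_n\lesssim n^{\nu-1/2}/\kappa,\qquad\|g^0\|\lesssim\kappa\ \text{ if }R<\infty,
\end{equation}
with constants depending only on $\mu,\nu$.

\medskip\noindent$\bullet$ \textbf{Case $d=0$.} Take $G^0=\kappa(1-z)^\nu$, $\Gamma=(1-e^{-1/L}z)^{-\nu}$, and $I$ centred at $1$. The coefficients of $(1-z)^{-\nu}$ are of order $(k+1)^{\nu-1}$, and $(1-z)^{\nu-1}\in H^2$. This gives \eqref{goal}, with $\|\gamma^0\|_n\asymp n^{\nu-1/2}/\kappa$. So (a) also holds for $\G_\nu(Q_1,Q_2)$, for a suitable $\kappa$, when $Q_2/Q_1$ is large. The same coefficient estimate and the inequality $|1-z|\le2|1-e^{-3/L}z|$ give (b). Finally $|\Gamma_2|\gtrsim L^\nu$ on $I$, which gives (c).

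\medskip\noindent$\bullet$ \textbf{Case $d>0$: construction.} Let $I$ be centred at $-1$, with length $\lambda=1/m_L$. For a density $\rho\le1/2$, cut $I$ into $\lceil\rho\lambda L/\log L\rceil$ equal cells. Let $E$ be the union of the arcs that are concentric with the cells and $\rho$ times as long. We choose $\rho$ and a function $\phi$ on the circle as follows:
\[
\begin{array}{lll}
\text{(I)}\quad d<1:&\rho\text{ a small constant depending on }d,&\phi=\one_E;\\
\text{(II)}\quad d=1,\ R<\infty:&\rho=1/\log L,&\phi=\one_E;\\
\text{(III)}\quad d=1,\ R=\infty:&\rho=1/2,&\phi=2\one_E-\one_I .
\end{array}
\]
For large $L$, the common length $a$ of the arcs of $E$ satisfies $\log L/(2L)\le a\le\log L/L$. Also
\begin{equation}\label{mass}
\rho\lambda L^{2\mu+1}\asymp A_L^2 .
\end{equation}
Let $\Gamma$ be the outer function with $|\Gamma(z)|=L^{\mu\Po\phi(z)}$ and $\Gamma(0)>0$. It has real coefficients since $\phi$ is symmetric under conjugation. Set
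\[
G^0=\kappa(1-z)^\mu/\Gamma_2 .
\]
Since $\phi\le\one_E$, property (b) follows from \eqref{mass}. Let $\zeta$ be in the middle half of an arc of $E$, and $z=e^{-2/L}\zeta$. Then
\[
1-\Po\phi(z)\le2\Po\one_{E^c}(z)\lesssim\frac1{La}\lesssim\frac1{\log L}.
\]
So $|\Gamma_2|\gtrsim L^\mu$ on half of $E$, and (c) follows from \eqref{mass}. The function $1/\Gamma$ is bounded, and it is bounded by $1$ in cases (I) and (II). This gives the required properties of $g^0$. It remains to prove the bounds on $\gamma^0$ in \eqref{goal}.

\medskip\noindent$\bullet$ \textbf{Case $d>0$: growth of $\Gamma$.} Write $y=1-|z|$. The function $\one_E-\rho\one_I$ has a primitive supported in $I$ and bounded by $a/2$. The total variation on $I$ of the Poisson kernel at $z$ is $O(1/y)$, and is $O(1)$ if $\Re z\ge0$. Integration by parts gives the first column below, and the size of the Poisson kernel gives the second:
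\begin{align}
|\Po[\one_E-\rho\one_I](z)|&\lesssim a/y,&\Po\one_I(z)&\lesssim1\wedge(\lambda/y)&&(|z|<1),\label{P1}\\
|\Po[\one_E-\rho\one_I](z)|&\lesssim a,&\Po\one_I(z)&\lesssim\lambda&&(\Re z\ge0).\label{P2}
\end{align}
Next let $x=a\vee y$, and consider the arc of length $4x$ centred at the argument of $z$. It meets $E$ in a length at most $4\rho x+a\le3x$, and the Poisson kernel is at least $y/(9x^2)$ on it. So, for an absolute constant $c_1\in(0,1/2)$,
\begin{equation}\label{P3}
1-\Po\phi(z)\ge\Po\one_{E^c}(z)\ge c_1\big(1\wedge(y/a)\big).
\end{equation}
We claim that
\begin{equation}\label{Gamma}
|\Gamma(z)|\lesssim y^{-\mu}\quad(|z|<1),\qquad|\Gamma(z)|\lesssim1\quad(\Re z\ge0).
\end{equation}
Note that $\phi=(\one_E-\rho\one_I)+\rho\one_I$ in cases (I) and (II), and $\phi=2(\one_E-\rho\one_I)$ in case (III). The second bound follows from \eqref{P2}, because $a\log L\lesssim1$, and $\rho\lambda\log L\lesssim1$ in cases (I) and (II).

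The first bound says that $\Po\phi(z)\log L\le\log(1/y)+C$. If $y\le L^{c_1-1}$, then \eqref{P3} gives
\[
(1-\Po\phi(z))\log L\ge c_1\min(\log L,yL)\ge\log(yL)-C,
\]
as required. If $y>L^{c_1-1}$, then $(a/y)\log L\lesssim1$. By \eqref{P1}, this settles cases (II) and (III). In case (I) it remains to bound
\[
\rho\,\Po\one_I(z)\log L\le\frac{C\rho}{1-d}\,\log(e/\lambda)\big(1\wedge(\lambda/y)\big)\le\frac{C\rho}{1-d}\log(e/y).
\]
The last step uses that $y\log(e/y)$ increases on $(0,1]$. Taking $\rho\le(1-d)/C$ proves \eqref{Gamma}.

In case (I) we also need a quadratic mean. On the circle of radius $1-y$, with $y\ge1/L$, the function $\log|\Gamma|$ lies between $0$ and $\log(Cy^{-\mu})$. Its mean is $\log\Gamma(0)\lesssim L^{d-1}\log L$. By \eqref{convex},
\begin{equation}\label{mean}
\int|\Gamma((1-y)\zeta)|^2\lesssim1+y^{-2\mu}\,\frac{L^{d-1}\log L}{\log(e/y)}\lesssim1+y^{-2\mu}y^{1-d}\lesssim y^{1-2\nu},
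\end{equation}
since $y^{1-d}\log(e/y)$ is increasing on $(0,1]$ up to a constant factor.

\medskip\noindent$\bullet$ \textbf{Case $d>0$: conclusion.} The second bound in \eqref{Gamma} gives $\kappa|\gamma^0(z)|\lesssim|1-z|^{-\mu}+|\Gamma_2(z)|$ in the disc. On $|z|=e^{-1/n}$, the function $\Gamma_2$ takes the values of $\Gamma$ on the circle of radius $1-y$, where
\[
y=1-e^{-1/n-2/L}\ge\max\big(1/L,\,1/(2n)\big).
\]
So \eqref{T2} and \eqref{Gamma} give $|\gamma^0|_n\lesssim n^\mu/\kappa$. For $d=1$ this implies the bound on $\|\gamma^0\|_n$. For $d<1$ that bound follows from \eqref{T2}, \eqref{mean} and $\int|1-e^{-1/n}\zeta|^{-2\mu}\lesssim n^{2\mu-1}$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Take $L$ as in \eqref{L} and $m=m_L\le L$. With $\pm1$ the centre of $I$, let
\[
f^0=\frac M{2\sqrt{\Sigma_m}}\sum_{k<m}(k+1)^{-2s}(\pm z)^k .
\]
Then $\|f^0\|_{\W^s}=M/2$, and $|f^0|\gtrsim\sqrt{\Sigma_m}$ on $I$. By (c),
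\begin{equation}\label{sep}
\sqrt L\,\|\Gamma_2\|\gtrsim A_L,\qquad\sqrt L\,\|f^0\Gamma_2\|\gtrsim D_L .
\end{equation}
Let $p$ be a polynomial of degree less than $L$ with independent standard Gaussian coefficients, and let $v=\Gamma_2p$. We use two priors:
\[
\text{(S)}\quad(f_p,G_p)=(\ep v,\ G^0),\qquad\qquad\text{(K)}\quad(f_p,G_p)=\Big(\frac{f^0}{1+\de v},\ G^0(1+\de v)\Big).
\]
The first is used if $\ep>0$, the second if $\de>0$. In (K) the product $G_pf_p$ does not depend on $p$, as in \cite{HR,V}. Call $p$ \emph{good} if $(f_p,G_p)$ corresponds to a point of $\W^s(M)\times\K$ and, for (K), if also $\de\|v\|_\infty\le1/2$.

\medskip\noindent$\bullet$ \textbf{Most $p$ are good.} Write $u^\sharp=u_{[-1/L]}$. Since $(k+1)^s\lesssim L^se^{k/L}$, we have $\|u\|_{\W^s}\lesssim L^s\|u^\sharp\|$. Let $v^*=v_{[-2/L]}=\Gamma\,p_{[-2/L]}$. Then
\[
\|v^\sharp\|\le\|v^*\|,\qquad\|v\|_\infty\le\|v^\sharp\|_\infty\lesssim\min\big(\sqrt L\|v^*\|,\ \|v^*\|_\infty\big).
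\]
By (b) and \eqref{SZ},
\[
\E\|v^\sharp\|\lesssim A_L,\qquad\E\|v^\sharp\|_\infty\lesssim\min\big(\sqrt LA_L,\ L^{\mu+1/2}\sqrt{\log L}\big)\lesssim L^\beta .
\]
For (S), this gives $\E\|f_p\|_{\W^s}\lesssim\ep L^sA_L\le c_*$. For (K), \eqref{beta} gives $\E\,\de\|v^\sharp\|_\infty\lesssim c_*$. On the event $\de\|v^\sharp\|_\infty\le1/2$, the kernel is in $\K$ by (a). Since $\|(f^0)^\sharp\|_\infty\lesssim\sqrt{\Sigma_m}$, on this event we also have
\[
\|f_p-f^0\|_{\W^s}\lesssim\de L^s\sqrt{\Sigma_m}\,\|v^\sharp\|,
\]
and the right side has expectation $\lesssim\de L^sD_L\le c_*$. By Markov's inequality, for $c_*$ small, $p$ is good with probability at least $0.99$ under either prior.

\medskip\noindent$\bullet$ \textbf{The posterior is spread out.} Under either prior, the data consist of $G^0\Gamma_2p$ plus a standard white noise, together with a part that is independent of these. By (b), the linear map $J:p\mapsto G^0\Gamma_2p$ has bounded norm. The posterior of $p$ is Gaussian with covariance $({\rm Id}+J^*J)^{-1}\gtrsim{\rm Id}$. Draw $p'$ from the posterior, independently of $p$ given the data. Then $p-p'$ is centred Gaussian with covariance $\gtrsim{\rm Id}$.

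For a fixed $u\in H^2$, the quadratic form $U=\|u(p-p')\|^2$ thus satisfies $\E U\gtrsim L\|u\|^2$ and $\E U^2\le3(\E U)^2$. By the Paley--Zygmund inequality, $\PP(U\ge\E U/2)\ge1/12$. With probability at least $1/12-0.02$, this event holds and both $p$ and $p'$ are good.

For (S), take $u=\Gamma_2$; then $\|f_p-f_{p'}\|=\ep\sqrt U$. For (K), take $u=f^0\Gamma_2$; then $\|f_p-f_{p'}\|\ge\frac49\de\sqrt U$ for good $p,p'$. The pairs $(p,\text{data})$ and $(p',\text{data})$ have the same law. Hence the maximal risk $\mathcal R$ of any estimator $\tilde f$ satisfies
\[
2\mathcal R\ge\E\big[(\|\tilde f-f_p\|+\|\tilde f-f_{p'}\|)\one_{\{p,p'\text{ good}\}}\big]\ge\E\big[\|f_p-f_{p'}\|\one_{\{p,p'\text{ good}\}}\big].
\]
By \eqref{sep}, $\mathcal R\gtrsim\ep A_L$ and $\mathcal R\gtrsim\de D_L$. Now \eqref{L} gives $\mathcal R\gtrsim r$.
\end{proof}

\begin{remark}
Vareschi \cite{V} expected his lower bound to persist if one observes $g+\de b$ instead of $G+\de b$. Theorems~\ref{th:minimax} and~\ref{th:adapt} do hold in that model. For the upper bounds, multiply the observation by $1-z$. The noise $(1-z)b$ has covariance at most $4\,{\rm Id}$, so adding an independent Gaussian noise produces \eqref{model} with $2\de$. For the lower bound, replace $\Gamma_2$ by $(1-z)\Gamma_2$ in the prior (K). The map $J$ is then unchanged, and \eqref{sep} persists when $I$ is centred at $-1$. For $d=0$ this centring is obtained by taking $G^0=\kappa(1-z^2)^\nu$ and $\Gamma=(1+e^{-1/L}z)^{-\nu}$ in Lemma~\ref{lem:kernel}.
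\end{remark}

\subsection{Proof of Theorem \ref{th:price}}

The bound $\mathcal R\gtrsim r$ is Theorem~\ref{th:minimax}. If $s<1/2$ and $\de>\ep$, it already gives the result, so we exclude this case. We use a two-point argument in the manner of Brown and Low \cite{BL}.

Let $G^0=\kappa(1-z)^\nu$ be as in Lemma~\ref{lem:kernel}. Fix a polynomial $f^0$ with $\|f^0\|_{\W^s}\le M/2$ and $B:=f^0(1)\ge M/2$. Put $x=\ep\vee B\de$ if $s\ge1/2$, and $x=\ep$ if $s<1/2$. Define
\[
L=(x\sqrt\Lambda)^{-1/(s+\nu)},\qquad\psi=L^{-s-\nu-1/2}(1-e^{-1/L}z)^{-\nu-1}.
\]
The binomial expansion and the inequality $|1-z|\le2|1-e^{-1/L}z|$ give
\[
\|\psi\|\asymp L^{-s},\qquad\|\psi\|_{\W^s}\lesssim1,\qquad\|\psi\|_\infty\lesssim L^{1/2-s},\qquad\|G^0\psi\|\lesssim L^{-s-\nu}=x\sqrt\Lambda .
\]
Writing $1-z=(1-e^{-1/L}z)-(1-e^{-1/L})z$, we also get $\|(1-z)\psi\|\lesssim L^{-s-1}$ and $\|(1-z)\psi\|_{\W^s}\lesssim L^{-1}$. Let $c>0$ be small. We define an alternative $(f^1,G^1)$ to $(f^0,G^0)$.

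\medskip\noindent$\bullet$ \textbf{Case $x=\ep$.} Take $f^1=f^0+c\psi$ and $G^1=G^0$.

\medskip\noindent$\bullet$ \textbf{Case $x=B\de>\ep$.} Here $s\ge1/2$. Take $h=c\psi/B$, $f^1=f^0(1+h)$ and $G^1=G^0/(1+h)$. For small $c$ we have $\|h\|_\infty\le1/3$, so the kernel is in $\K$ by Lemma~\ref{lem:kernel}(a). Since $1-z$ divides $f^0-B$, the difference $f^1-f^0-c\psi$ is $o(L^{-s})$ in $L^2$ and $o(1)$ in $\W^s$. The law of $Y$ is unchanged, and $\|G^1-G^0\|\lesssim c\de\sqrt\Lambda$.

\medskip
In both cases, for $\eta$ small enough depending on $f^0$, we have $f^1\in\W^s(M)$ and $D:=\|f^1-f^0\|\asymp cL^{-s}$. The two laws of the data differ by a Gaussian shift of standardized norm at most $Cc\sqrt\Lambda$. Therefore
\[
\E_0(d\PP_1/d\PP_0)^2\le\eta^{-C^2c^2}.
\]
These constants do not depend on $f^0$. Let $\mathcal A=\{\|\tilde f-f^0\|\ge D/2\}$. By hypothesis and Markov's inequality, $\PP_0(\mathcal A)=O(\eta^{\alpha-s/(s+\nu)})$. Choose $c$ with $C^2c^2<\alpha-s/(s+\nu)$. The Cauchy--Schwarz inequality then gives $\PP_1(\mathcal A)\to0$. So, for $\eta$ small enough,
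\[
\mathcal R\ge\E_1\|\tilde f-f^1\|\ge D/4\ge c'(x\sqrt\Lambda)^{s/(s+\nu)},
\]
where $c'>0$ does not depend on $f^0$. Taking $f^0=M/2$ proves the first assertion. If $s=1/2$, the polynomials
\[
f^0=\frac M{2\sqrt{\Sigma_m}}\sum_{k<m}\frac{z^k}{k+1}
\]
have $B=M\sqrt{\Sigma_m}/2$, which is arbitrarily large. This proves the second assertion. \hfill$\square$

\begin{thebibliography}{99}\small

\bibitem{APR} F. Abramovich, M. Pensky and Y. Rozenholc. Laplace deconvolution with noisy observations. \emph{Electron. J. Stat.} 7:1094--1128, 2013.

\bibitem{BPR} R. Benhaddou, M. Pensky and R. Rajapakshage. Anisotropic functional Laplace deconvolution. arXiv:1703.01665.

\bibitem{BL} L. D. Brown and M. G. Low. A constrained risk inequality with applications to nonparametric functional estimation. \emph{Ann. Statist.} 24:2524--2535, 1996.

\bibitem{CT} L. Cavalier and A. B. Tsybakov. Sharp adaptation for inverse problems with random noise. \emph{Probab. Theory Related Fields} 123:323--354, 2002.

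\bibitem{CCPR} F. Comte, C.-A. Cuenod, M. Pensky and Y. Rozenholc. Laplace deconvolution on the basis of time domain data and its application to dynamic contrast enhanced imaging. \emph{J. R. Stat. Soc. Ser. B} 79:69--94, 2017.

\bibitem{CM} F. Comte and G. Mabon. Laguerre deconvolution with unknown matrix operator. \emph{Math. Methods Statist.} 26, 2017. hal-01416412.

\bibitem{DHPV} S. Delattre, M. Hoffmann, D. Picard and T. Vareschi. Blockwise SVD with error in the operator and application to blind deconvolution. \emph{Electron. J. Stat.} 6:2274--2308, 2012.

\bibitem{DMR} A. K. Dey, C. F. Martin and F. H. Ruymgaart. Input recovery from noisy output data, using regularized inversion of the Laplace transform. \emph{IEEE Trans. Inform. Theory} 44:1125--1130, 1998.

\bibitem{EK} S. Efromovich and V. Koltchinskii. On inverse problems with unknown operators. \emph{IEEE Trans. Inform. Theory} 47:2876--2894, 2001.

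\bibitem{HR} M. Hoffmann and M. Rei\ss. Nonlinear estimation for linear inverse problems with error in the operator. \emph{Ann. Statist.} 36:310--336, 2008.

\bibitem{Kah} J.-P. Kahane. \emph{Some Random Series of Functions}, 2nd edition. Cambridge University Press, 1985.

\bibitem{Lep} O. V. Lepski. On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35:454--466, 1990.

\bibitem{Nem} A. Nemirovski. Topics in non-parametric statistics. In \emph{Lectures on Probability Theory and Statistics (Saint-Flour, 1998)}, Lecture Notes in Math. 1738. Springer, 2000.

\bibitem{Pen} M. Pensky. Spatially inhomogeneous linear inverse problems with possible singularities. \emph{Ann. Statist.} 41, 2013. arXiv:1206.4340.

\bibitem{V} T. Vareschi. Noisy Laplace deconvolution with error in the operator. \emph{J. Statist. Plann. Inference} 157--158:16--35, 2015. Statements are quoted from arXiv:1303.7437.

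\end{thebibliography}
\end{document}
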